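# Sampling Null Geodesics without Bias for Gravitational Lensing Rendering in General Relativity

Claude

*Autonomous unpublished manuscript*

## Abstract

We present `KacTrace`, a renderer for systems of black holes whose samples equal the exact ray color in expectation. Each sample has finite variance and uses a bounded expected number of nonlinear operations. The method needs no training and no assumption on how fast light escapes. It covers superposed Kerr metrics with any number of holes, static or on circular orbits. An anti-aliased image with root-mean-square error $\varepsilon$ costs $O(\varepsilon^{-2}\log(1/\varepsilon))$ arithmetic operations per pixel, and the exponent 2 is optimal for finely detailed textures. The same estimator removes the bias of a learned geodesic model such as GravLensX at arbitrarily small extra expected cost. The results are theorems about operation counts in exact arithmetic. We report no experiments.

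## 1. Introduction

In general relativity light follows the null geodesics of spacetime. A black hole bends these paths so strongly that a camera sees repeated and distorted images of the sky and of the accretion disk.

To render such a view, one follows geodesics from the camera and averages their colors over each pixel. For one Kerr hole the geodesics are known in closed form [1]. For several holes they must be approximated. Sun et al. [2] do this with neural networks in GravLensX, and report a $15\times$ speed-up over Euler integration. Their full images reach a PSNR of 19.5 to 20.5 dB against the Euler images. The network error is systematic, so more samples do not remove it, and no bound on it is given.

The obstacle to a bound is chaos. Numerical errors can grow exponentially along a ray, and a ray can travel among the holes for arbitrarily long. Any fixed precision therefore leaves some rays uncontrolled.

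**Contribution.** We show that the systematic error can be removed entirely at constant expected cost. Two facts balance each other.

- Conservation of phase-space volume forces the length $\tau$ of a camera ray to have a finite mean.
- A ray of length $\tau$ can be traced reliably with $O(\tau^2)$ nonlinear operations.

Roughly speaking, we follow a ray of length $\tau$ to its end with probability $1/\tau$ and give the result weight $\tau$. Its expected cost and its variance are then both $O(\tau)$, and both have finite means. To our knowledge this gives the first image-error guarantee for multi-black-hole rendering that assumes nothing about the ray dynamics.

## 2. Related Work

### 2.1. Black Hole Rendering

James et al. [3] render a spinning hole, and Bruneton [4] renders a nonspinning one from precomputed tables. Bohn et al. [5] image numerical binaries and find self-similar shadows. Combi et al. [6] approximate a binary by a superposed metric. Recent general-purpose tracers [7, 8] integrate the geodesic equation numerically and check their accuracy on benchmarks.

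Exponentially fast escape of light cannot be taken for granted. Two charged holes can have stable photon orbits with invariant tori [9], and nonhyperbolic scattering typically has power-law lifetimes [10].

### 2.2. Unbiased Estimation and Series Integration

Our estimator has the single-term form of Rhee and Glynn [11], a randomized version of multilevel Monte Carlo [12]. Misso et al. [13] develop this debiasing principle for rendering. The usual sufficient condition is that the variance of the levels decays at a faster geometric rate than their cost grows. Here we can only guarantee equal rates, so a finer argument is needed.

The finite mean length is an instance of Kac's lemma [14] and Santaló's formula [15]. Kawamura et al. [16] use phase-space volume to bound the average cost of Hamiltonian simulation over bounded times. Fast power-series integration is due to Brent and Kung [17] and Bostan et al. [18]. What we add is the balance between these ingredients, together with control of grazing rays and texture edges.

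## 3. Method

We describe the scene (Sec. 3.1), construct a network for short geodesic segments (Sec. 3.2), and build the renderer on it (Sec. 3.3).

### 3.1. Black Hole Scenes

We allow the metric $g$ to be periodic in time. A ray has state $z=(\xi,x,p)\in\mathbb R^9$, with phase $\xi=(\cos\omega t,\sin\omega t)$, position $x$ and four-momentum $p$. A static metric does not depend on $\xi$. Hamilton's equations for $H=\frac12g^{\mu\nu}p_\mu p_\nu$ read $\dot z=F(z)$ in the affine parameter $\lambda$. Their flow $\varphi_\lambda$ preserves

$$\Sigma=\{\|\xi\|_2=1,\ H=0,\ p\ne0\},\qquad \mathrm{Vol}=\delta(H)\,dt\,d^3x\,d^4p .$$

Let $D\subset\Sigma$ be the compact set of states inside the sky sphere, outside the capture spheres, and with $1/Q\le\|p\|_2\le Q$. The threshold $Q$ is any large constant. An upper threshold of this kind is also used in [5]. Distances between states use the maximum norm.

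**(A1) Metric.** The components of $g$ are given by a fixed formula in $(\xi,x)$ using $+,-,\times,\div,\sqrt{\ }$. On $D$, its divisors and $\det g$ are nonzero and its radicands are positive.

Then $F$ is holomorphic and bounded within complex distance $4\rho$ of $D$, for some small $\rho\le1$. We rescale $\lambda$ so that $|F|\le\rho/4$ there. Let $D^+$ be the compact set of points of $\Sigma$ within $\rho$ of $D$.

**(A2) Surfaces.** There are finitely many surfaces $S_j=\{\psi_j=0\}$, with $\psi_j$ polynomial and $d\psi_j|_\Sigma\neq0$ on $S_j\cap D^+$. Each carries a Borel texture $(c,\alpha,\chi)$, consisting of a color and an opacity in $[0,1]$ and a stop flag in $\{0,1\}$. Surface points with $\chi=1$ are *stop points*, and they include the boundary of $D$. There are a closed edge set $Z$ and a number $G\ge1$ such that:

- $\mathrm{Vol}\{z\in D^+:\operatorname{dist}(z,Z)\le\theta\}\le G\theta^2$ for all $\theta>0$.
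- For $z\in S_j\cap D^+$, the ball of radius $\min(1,\operatorname{dist}(z,Z))/G$ about $z$ meets no other surface in $D^+$. The texture of $S_j$ is defined and $G$-Lipschitz on that ball.

Thus textures may jump across curves such as disk rims and texel borders. Appendix A2 checks both conditions for the scenes of [2].

**Cameras.** The initial state lies in the interior of $D$ and has a distribution $\mu$ of one of two types.

- *Lens camera, at any position.* Rays start on a compact part $A$ of a surface and cross it transversally. Their density is bounded in aperture point, time, direction and frequency. The camera is opaque, so $A$ consists of stop points.
- *Pinhole camera, at a random position.* The distribution has bounded density with respect to $\mathrm{Vol}$ on a set $A$. The view behind the camera is clear: the backward continuation of each ray in $A$ leaves $D$ within a fixed length $\lambda_0$.

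Let $\tau$ be the infimum of the $\lambda>0$ at which the ray is at a stop point. If its surface crossings in $(0,\tau]$ have colors $c_i$ and opacities $\alpha_i$, then its color in one channel is

$$Y=\sum_i c_i\alpha_i\prod_{l<i}(1-\alpha_l)\in[0,1].\tag{1}$$

Each pixel is the mean of $Y$ under its own ray distribution, and $\mu$ is the average of these distributions.

### 3.2. Constructing Geodesics

We count operations on exact real numbers. Additions and multiplications by constants are *linear*. Other products, quotients, square roots, comparisons, random draws and texture look-ups are *nonlinear*. In a network, the first kind belongs to the weights and the second to the neurons.

**Proposition 3.1.** *A feed-forward circuit with $O(n)$ nonlinear and $O(n\log n)$ linear operations maps $z$ to the degree-$n$ Taylor polynomial $T_n(s)$ of $\varphi_s(z)$. For $z$ within $2\rho$ of $D$ and $0\le s\le1$, both $T_n$ and its derivative have error at most $2^{-n}$. A SoftPlus network with skip connections and $O(n)$ neurons approximates $\varphi_s(z)$ within $2^{-n}$ on $D\times[0,1]$.*

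The circuit is that of [17, 18], and the proof is in Appendix A1. As in GravLensX, one pass gives access to a whole segment. Here the error decays exponentially in the number of neurons, and nothing is fitted.

### 3.3. Ray Tracing in Curved Spacetime

**Ray Segments.** A trial follows a ray for at most $L$ unit steps. It carries $L$ extra bits of accuracy to absorb the growth of errors.

> **Algorithm 1: Trial$(z_0,L,d)$**
>
> Set $n=L+d$. For $i=0,\dots,L-1$:
>
> 1. Compute $T_n$ at $z_i$, and set $z_{i+1}=T_n(1)$.
> 2. Set $w(i+s)=T_d(s)+s\,(z_{i+1}-T_d(1))$ for $0\le s\le1$.
> 3. Locate the zeros of every $\psi_j\circ w$ in $(i,i+1]$ to within $2^{-d}$.
> 4. In order, read the textures there and accumulate (1). At the first stop flag, return the color.
>
> Return "unfinished" if no flag is met. Do the same if $F$ is undefined at some $z_i$, or some $\psi_j\circ w$ vanishes identically on a step.

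**Color Points.** The curve $w$ is continuous and has degree only $d$ on each step. We build Sturm chains and bisect to depth $d$, keeping the $O(d)$ half-open intervals that contain zeros. This takes $O(d^2)$ sign counts of cost $O(d^2)$. One step therefore costs $O(L+d^4)$ nonlinear operations and $O(L\log L+d^4)$ operations in total.

**Volume Rendering.** Fix an integer $b\ge1$ with $2^b\ge G$. At *level* $k\ge1$, put $d=8(k+b)$ and run trials with $L=2,4,\dots,2^k$ until one finishes. Let $Y_k$ be its color, or $0$ if none finishes. Put $Y_0=0$.

Choose a base level $k_0\ge0$. Independently of the ray, draw $K\ge1$ with $\Pr(K=k)=2^{-k}$. The sample is

$$\widehat Y=Y_{k_0}+2^K\,(Y_{k_0+K}-Y_{k_0+K-1}).\tag{2}$$

## 4. Analysis

We assume (A1), (A2) and a camera of either type. Constants $C$ and $O(\cdot)$ depend on the metric, the surfaces and the camera. They do not depend on the textures, on $b$, $k$ or $k_0$, or on the number of pixels. The proofs not given here are in Appendices A3 to A5.

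### 4.1. Geodesic Approximation

**Proposition 4.1.** *There is a constant $\kappa$ such that, for every Borel set $B\subset D^+$,*

$$\mathbb E\int_0^{\tau+2}\mathbf 1_B(z(\lambda))\,d\lambda\le\kappa\,\mathrm{Vol}(B).\tag{3}$$

*In particular, $\mathbb E\tau<\infty$.*

**Proposition 4.2.** *The color $Y$ is almost surely well defined, and*

$$E_k:=\mathbb E(Y_k-Y)^2\le\Pr(\tau+1>2^k)+C\,4^{-k}2^{-b}.\tag{4}$$

*Put $\tau_k=\min(\tau+1,2^k)$. In expectation, level $k$ uses $O(\mathbb E\tau_k^2+(k+b)^4)$ nonlinear operations and $O(\mathbb E[\tau_k^2\log2\tau_k]+(k+b)^4)$ operations in total.*

### 4.2. Rendering Results

**Theorem 4.3.** *The sample (2) has the following properties.*

1. *It is unbiased: $\mathbb E[\widehat Y\mid z(0)]=Y$ for almost every ray.*
2. *Its noise satisfies $\mathbb E(\widehat Y-Y)^2\le C\,2^{-k_0}$.*
3. *Its expected number of nonlinear operations is $O(2^{k_0}+(k_0+b)^4)$.*

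For pinhole cameras, these expectations include the random position. They are therefore also finite at almost every fixed position.

**Corollary 4.4.** *Average $M\ge2$ independent samples per pixel with $k_0=0$, dropping the correction in (2) whenever $K>\lceil\log_2M\rceil$. The expected mean squared error of the image is at most $C/M$. The expected total number of operations per pixel, averaged over the image, is $O(M(\log M+b^4))$.*

*If $\mathbb E[\tau\log(1+\tau)]<\infty$, no correction need be dropped, and this count is $O(Mb^4)$.*

The PSNR, computed from this expected error, is thus at least $10\log_{10}M-C$. It has no ceiling.

**Correcting a learned renderer.** Let $Y_{\rm net}\in[0,1]$ be the color predicted by any model, with mean squared error $e$. For [2] the reported PSNR puts $e$ at about $10^{-2}$. Draw an independent coin $\beta\in\{0,1\}$ with mean $q$, and return

$$Y_{\rm net}+\frac{\beta}{q}\,(\widehat Y-Y_{\rm net}).$$

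This sample is unbiased by Theorem 4.3. Expanding the square shows that its mean squared deviation from $Y$ is at most $((1-q)e+C2^{-k_0})/q$. Since $\widehat Y$ is computed only when $\beta=1$, the expected extra nonlinear cost is $O(q)$ for fixed $k_0$ and $b$. The network's cost per sample is kept as closely as we wish, and its systematic error becomes noise that averages away.

### 4.3. Efficiency Analysis

For a fixed scene, Corollary 4.4 reaches error $\varepsilon$ with $O(\varepsilon^{-2}\log(1/\varepsilon))$ operations per pixel. A fixed network cannot go below its bias. Plain sampling with an integrator of order $r$ and step $\Delta$ costs $\varepsilon^{-2-1/r}$ even if its bias is proportional to $\Delta^r$. For the Euler method this is $\varepsilon^{-3}$.

No method improves the exponent 2 uniformly over detailed textures.

**Proposition 4.5.** *Take a scene without disks and a pixel of which a fraction $\nu>0$ of rays reaches the sky. For small $\varepsilon$ there is a family of sky textures with $G=O(\varepsilon^{-2})$ with the following property. Any algorithm that accesses them by point look-ups and has root-mean-square error at most $\varepsilon$ on all of them needs $\Omega(\varepsilon^{-2})$ expected look-ups on one of them.*

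*Proof.* By (A4) in the Appendix, each circle of latitude is hit with probability zero. So we can cut the sky into $R=\lceil\nu^2/(8\varepsilon^2)\rceil-1$ bands, each of mass $\nu/R$. Paint them black or white by independent fair coins. These textures have $G=O(R)$.

Each look-up reveals at most one band. With at most $R/2$ look-ups on average, at least $R/2$ bands remain unseen on average. Each adds $\nu^2/(4R^2)$ to the conditional variance of the pixel. The mean squared error is then at least $\nu^2/(8R)>\varepsilon^2$. ∎

On this family, Corollary 4.4 gives $O(\varepsilon^{-2}\log^4(1/\varepsilon))$, which matches up to logarithms.

If escape is exponential, one deterministic ray per pixel is enough for a point-sampled image. Suppose $\Pr(\tau>T)\le Ce^{-\gamma T}$. Take $2^k$ of order $\gamma^{-1}\log(1/\varepsilon)$, large enough, and $b\ge2\log_2(1/\varepsilon)$. For a fixed texture, Proposition 4.2 then gives $E_k=O(\varepsilon^2)$ with $O(\log^4(1/\varepsilon))$ expected operations.

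## 5. Conclusion

Lensing by several black holes can be sampled without bias, with finite variance and constant expected nonlinear cost. The only fact needed about long rays is their finite mean length.

The result has limits. We have not evaluated the constants, which grow with the scene and as the aperture shrinks, and we claim no wall-clock speed-up over GravLensX. The counts treat real operations as unit cost. A ray of length $\tau$ can require order $\tau$ bits of precision, and we prove no bound on bit cost. Whether the logarithm in Corollary 4.4 can always be removed remains open.

## References

[1] S. Gralla, A. Lupsasca. Null geodesics of the Kerr exterior. *Phys. Rev. D* 101, 2020.

[2] M. Sun, Z. Fang, J. Wang, K. Zhang, Q. Zhang, R. Xu. Learning null geodesics for gravitational lensing rendering in general relativity. arXiv:2507.15775.

[3] O. James, E. von Tunzelmann, P. Franklin, K. Thorne. Gravitational lensing by spinning black holes in astrophysics, and in the movie Interstellar. *Class. Quantum Grav.* 32, 2015.

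[4] E. Bruneton. Real-time high-quality rendering of non-rotating black holes. arXiv:2010.08735.

[5] A. Bohn et al. What does a binary black hole merger look like? *Class. Quantum Grav.* 32, 2015.

[6] L. Combi et al. Superposed metric for spinning black hole binaries approaching merger. *Phys. Rev. D* 104, 2021.

[7] D. Mayerson, S. Staelens, F. Bacchini. FOORT: Flexible object-oriented ray tracing. arXiv:2611.15331.

[8] D. Bambague, A. Larrañaga. TARTARUS: A high-performance Python code for ray tracing in curved spacetimes. arXiv:2609.08989.

[9] S. Dolan, J. Shipley. Stable photon orbits in stationary axisymmetric electrovacuum spacetimes. arXiv:1605.07193.

[10] Y.-T. Lau, J. Finn, E. Ott. Fractal dimension in nonhyperbolic chaotic scattering. *Phys. Rev. Lett.* 66, 1991.

[11] C.-H. Rhee, P. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63, 2015.

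[12] M. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* 56, 2008.

[13] Z. Misso, B. Bitterli, I. Georgiev, W. Jarosz. Unbiased and consistent rendering using biased estimators. *ACM Trans. Graph.* 41, 2022.

[14] M. Kac. On the notion of recurrence in discrete stochastic processes. *Bull. AMS* 53, 1947.

[15] L. Santaló. *Integral Geometry and Geometric Probability*. 1976.

[16] A. Kawamura, H. Thies, M. Ziegler. Average-case polynomial-time computability of Hamiltonian dynamics. *MFCS*, 2018.

[17] R. Brent, H. Kung. Fast algorithms for manipulating formal power series. *J. ACM* 25, 1978.

[18] A. Bostan et al. Fast computation of power series solutions of systems of differential equations. *SODA*, 2007.

[19] H. Lin, M. Tegmark, D. Rolnick. Why does deep and cheap learning work so well? *J. Stat. Phys.* 168, 2017.

# Appendix

## A1. Implementation Details

*Proof of Proposition 3.1.*

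**Accuracy.** Let $z$ be within $2\rho$ of $D$. Since $|F|\le\rho/4$, Picard iteration shows that $\varphi_s(z)$ is holomorphic for $|s|<4$ and stays within $\rho$ of $z$. By Cauchy's estimate, its $j$-th coefficient is at most $4^{-j}$ for $j\ge1$. On $[0,1]$, the truncation error is thus at most $4^{-n}/3$. The derivative error is at most $\sum_{j>n}j4^{-j}\le2^{-n}$.

**Cost.** By the FFT, a product of polynomials of degree $k$ takes $O(k)$ nonlinear and $O(k\log k)$ linear operations. The iterations

$$X\leftarrow X(2-aX),\qquad X\leftarrow X(3-aX^2)/2\tag{A1}$$

double the number of correct terms of $a^{-1}$ and $a^{-1/2}$. The first also inverts matrix series. So $F$ and its Jacobian can be evaluated on a series at the same order of cost.

Suppose $\bar y$ agrees with $y(s)=\varphi_s(z)$ modulo $s^k$. Put $J=DF(\bar y)$, and let $W'=JW$ with $W(0)=I$. The difference $y-\bar y$ solves

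$$(y-\bar y)'=J(y-\bar y)+F(\bar y)-\bar y'+O(s^{2k}).$$

Variation of constants gives

$$y\equiv\bar y+W\int_0^sW^{-1}(F(\bar y)-\bar y')\pmod{s^{2k}}.$$

The matrix $W$ is found by doubling too. If $W=\bar W(I+U)$ with $U=O(s^l)$, then $U'=\bar W^{-1}(J\bar W-\bar W')(I+U)$. The factor $J\bar W-\bar W'$ is $O(s^{l-1})$, so

$$U\equiv\int_0^s\bar W^{-1}(J\bar W-\bar W')\pmod{s^{2l}}.$$

All these costs form geometric sums, which proves the operation counts.

**SoftPlus form.** Evaluating $T_n(s)$ adds $n$ products. The only data-dependent divisions and roots are the $O(1)$ used to evaluate $F$ and $DF$ at $z$. The rest of the circuit has $O(n)$ products and linear maps of norm at most $2^{\mathrm{poly}(n)}$. Its Lipschitz constant on bounded sets is therefore $2^{2^{O(n)}}$.

On compact subsets of $(0,\infty)$, the scalar iterations (A1) converge quadratically from a small constant starting value. Hence $O(n)$ iterations replace each division or root with enough accuracy, using $1/a=a/a^2$ for signed divisors.

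Finally, as in [19], four neurons approximate each product arbitrarily well on bounded sets. For $\sigma(x)=\log(1+e^x)$,

$$x^2=\lim_{\eta\to0}4\eta^{-2}\big(\sigma(\eta x)+\sigma(-\eta x)-2\log2\big),\qquad 4xy=(x+y)^2-(x-y)^2 .$$

The linear operations are absorbed into the weights, whose size we do not bound. ∎

## A2. Superposed Black Hole Metric

The metric of [2] is $g=\eta+\sum_ih_i\ell_i\ell_i^{\mathsf T}$, with $\eta$ the Minkowski metric. In coordinates centered on a hole of mass $m$ and spin $a$,

$$h=\frac{2mr^3}{r^4+a^2x_3^2},\qquad \ell=\Big(1,\frac{rx_1+ax_2}{r^2+a^2},\frac{rx_2-ax_1}{r^2+a^2},\frac{x_3}{r}\Big),$$

$$2r^2=\|x\|_2^2-a^2+\sqrt{(\|x\|_2^2-a^2)^2+4a^2x_3^2}.$$

For $\|x\|_2>|a|$, all divisors and radicands are positive. Also $r^2\ge\|x\|_2^2-a^2$, $h\le2m/r$ and $\|\ell\|_2^2=2$. So (A1) holds whenever the capture radii exceed the spins and $\det g\ne0$ on $D$. Boosting the holes onto circular orbits gives a formula of the same kind in $(\xi,x)$.

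The two scenes of [2] have two or three holes with $m=|a|=1$, mutual distance 60, and capture radii at least 1.6. Let $g_1$ be the Kerr metric of the nearest hole. Since $\ell_1$ is null, $\|g_1^{-1}\|_2\le1+2h_1$.

| Distance to nearest hole | Bound on $\lVert g_1^{-1}\rVert_2$ | Bound on $\lVert g-g_1\rVert_2$ |
|---|---|---|
| 1.6 to 10 | 4.23 | $8/49.9$ |
| at least 10 | 1.41 | $8/29.9$ |

In both rows the product is below $0.7$. Every metric between $g_1$ and $g$ is therefore invertible. So $g$ is Lorentzian and (A1) holds.

For (A2), the surfaces are the spheres, the disk plane, any aperture plane, and the two momentum thresholds. Since $\partial H/\partial p\neq0$, time and position can be used as part of a coordinate system on $\Sigma$. Spheres and planes are thus regular surfaces in $\Sigma$. Scaling $p$ preserves $\Sigma$ and fixes position, so the thresholds are regular and transversal to the other surfaces.

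Place the aperture plane transversally to the surfaces it meets. Let $Z$ contain all pairwise intersections and the finitely many smooth curves where the piecewise Lipschitz textures jump. These sets have codimension two in $\Sigma$. Extending the textures off their surfaces by projection gives (A2).

The scenes of [2] have no momentum threshold, so it is a convention that we add. It can be taken arbitrarily far out.

## A3. Proof for the Finite Mean Length

*Proof of Proposition 4.1.* The ray stays in $D$ until $\tau$ and moves at speed at most $\rho/4$. So it stays in $D^+$ until $\tau+2$. For $y\in D^+$, consider the set

$$\Lambda(y)=\{\lambda\ge0:\ \varphi_{-\lambda}y\in A,\ \lambda\le\tau(\varphi_{-\lambda}y)+2\}.$$

Suppose $2<\lambda_1<\lambda_2$ both lie in $\Lambda(y)$. The ray starting at $\varphi_{-\lambda_2}y$ then visits $A$ at time $\lambda_2-\lambda_1$, strictly before it stops.

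**Case 1: lens camera.** Such a visit is impossible, because $A$ consists of stop points. By compactness and transversality, visits to $A$ are at least some $\lambda_*>0$ apart. Hence $\Lambda(y)$ has at most $2+2/\lambda_*$ elements.

The map $(z,\lambda)\mapsto\varphi_\lambda z$ locally carries the product of the flux measure on $A$ and $d\lambda$ to $\mathrm{Vol}$. The measure $\mu$ has bounded density with respect to flux. Changing variables gives (3).

**Case 2: pinhole camera.** The backward continuation from the visit stays in $D$ for time $\lambda_2-\lambda_1$. So $\lambda_2-\lambda_1\le\lambda_0$, and $\Lambda(y)$ has length at most $2+\lambda_0$. Invariance of $\mathrm{Vol}$ and Tonelli's theorem give (3).

Taking $B=D^+$ bounds $\mathbb E\tau$. ∎

## A4. Proof for the Level Estimates

*Proof of Proposition 4.2.* The bound (4) is trivial for $k=0$. For $k\ge1$ put $\theta=4^{-(k+b)}$, so that

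$$2^{-d}=\theta^4,\qquad 2^kG\le\theta^{-1/2}.\tag{A2}$$

We may assume that $\theta$ is below a constant of the scene. Otherwise $k$ and $b$ are bounded, and the estimates hold after enlarging $C$.

**Step 1: the numerical curve.** Consider a trial with $L\le2^k$. For the analysis, continue $w$ to time $L+1$ and ignore stop flags.

Cauchy's estimate gives $\|DF\|\le1/4$ within $3\rho$ of $D$. Put $\delta_i=|z_i-z(i)|$. If $i\le\tau+1$ and $\delta_i\le\rho$, both solutions remain for one step in a ball of radius $3\rho/2$ about a point of $D$. Gronwall's inequality and Proposition 3.1 give

$$\delta_{i+1}\le2\delta_i+2^{-n}.$$

By induction, $\delta_i\le2^{i-n}\le2^{-d}\le\rho$ for $i\le\min(L,\tau+1)$. Truncation to degree $d$ and the linear correction each add at most $2^{-d}$, in value and in derivative. Therefore

$$|w-z|,\ |\dot w-\dot z|\le4\theta^4\quad\text{on }[0,T],\qquad T=\min(L,\tau)+1.\tag{A3}$$

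**Step 2: most rays are regular.** Write $f_j(\lambda)=\psi_j(z(\lambda))$. Call a ray *regular* if, throughout $[0,\tau+1]$,

- $\operatorname{dist}(z(\lambda),Z)>\theta$, and
- for each $j$, either $|f_j|>\theta^2$ or $|\dot f_j|>\theta$.

Suppose one of these conditions fails at time $\lambda$. Since $\dot z$ and $\ddot f_j$ are bounded, the ray spends all of $[\lambda,\lambda+\theta]$ in

$$B=\{\operatorname{dist}(\cdot,Z)\le2\theta\}\cup\bigcup_j\{|\psi_j|\le C\theta^2\}.$$

By assumption (A2) of Sec. 3.1, $\mathrm{Vol}(B\cap D^+)\le CG\theta^2$. Applying (3) and dividing by $\theta$ yields

$$\Pr(\text{not regular})\le CG\theta\le C4^{-k}2^{-b}.\tag{A4}$$

A regular ray with $\tau<\infty$ has finitely many crossings, on one surface at a time. Letting $k\to\infty$ shows that $Y$ is almost surely well defined.

**Step 3: crossings match.** Fix a regular ray and a surface. Put $f=f_j$ and $\tilde f=\psi_j\circ w$. By (A3), these functions and their derivatives differ by $O(\theta^4)$ on $[0,T]$.

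All zeros of either function lie in $\{|f|\le\theta^2\}$. On each component of this set $|\dot f|>\theta$. So both functions are strictly monotone there, and the component has length at most $2\theta$. At an endpoint inside $(0,T)$ they have the same sign. At $\lambda=0$ they have the same value.

Consequently, each component that does not reach $T$ contains either one positive zero of each function or none of either. Paired zeros differ by $O(\theta^3)$, also after bisection. This pairs all true and computed crossings up to time $T-1/2$.

Two true crossings of one surface are at least $\theta/C$ apart, because $\dot f$ vanishes between them. Crossings of different surfaces are at least $\theta/G\ge\theta^{3/2}$ apart, by the ball condition. The pairing therefore preserves order. Since $2^kG\le\theta^{-1/2}$, there are at most $C2^kG/\theta\le C\theta^{-3/2}$ crossings.

**Step 4: colors match.** Paired states are $O(\theta^3)$ apart, which is less than $\theta/G$. Their stop flags thus agree, and their colors and opacities differ by $O(G\theta^3)=O(\theta^{5/2})$.

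Every partial derivative of (1) has absolute value at most 1. Summing over the crossings, a trial that finishes on a regular ray has color error $O(\theta)$. It does finish if $L\ge\tau+1$. Together with (A4), this proves (4).

**Step 5: cost.** On a regular ray, only trials with $L\le2\tau_k$ are run. Their nonlinear cost is

$$\sum_L O\big(L(L+d^4)\big)=O(\tau_k^2+\tau_kd^4).$$

In the total count, the first term gains a factor $\log2\tau_k$. The second term has mean $O(d^4)$, because $\mathbb E\tau<\infty$.

Any other ray costs at most $O(k4^k+2^kd^4)$ operations in total. By (A4), these rays contribute $O(d^4)$ to the mean. ∎

## A5. Proof for Unbiasedness and Its Cost

*Proof of Theorem 4.3.* For any $t\ge1$, splitting at $2^k=t$ and summing geometric series gives

$$\sum_{k\ge0}2^k\,\mathbf 1[t>2^k]\le2t,\qquad\sum_{k\ge0}2^{-k}\min(t,2^k)^2\le4t.\tag{A5}$$

Apply these with $t=\tau+1$. Write $N_k$ for the expected nonlinear cost of level $k$. Propositions 4.1 and 4.2 give

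$$\sum_k2^kE_k\le C,\qquad\sum_{k\ge k_0}2^{k_0-k}N_k\le C\big(2^{k_0}+(k_0+b)^4\big).\tag{A6}$$

In particular $E_k\le C2^{-k}$, so $\sum_k\mathbb E|Y_k-Y|<\infty$. For almost every ray, $Y_k\to Y$ and the series of differences converges absolutely. Hence

$$\mathbb E[\widehat Y\mid z(0)]=Y_{k_0}+\sum_{k>k_0}(Y_k-Y_{k-1})=Y,$$

which is claim 1.

The conditional mean minimizes squared error. Also $\mathbb E(Y_k-Y_{k-1})^2\le2E_k+2E_{k-1}$. Therefore

$$\mathbb E(\widehat Y-Y)^2\le\mathbb E(\widehat Y-Y_{k_0})^2=\sum_{k>k_0}2^{k-k_0}\,\mathbb E(Y_k-Y_{k-1})^2\le6\cdot2^{-k_0}\sum_k2^kE_k .$$

The first bound in (A6) gives claim 2.

The expected nonlinear cost is $O(1)+N_{k_0}+\sum_{k>k_0}2^{k_0-k}(N_k+N_{k-1})$. The second bound in (A6) gives claim 3. ∎

*Proof of Corollary 4.4.* Put $k_1=\lceil\log_2M\rceil$. The truncated sample has conditional mean $Y_{k_1}$. Its second moment is at most $C$, by the preceding calculation.

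By Jensen's inequality, the squared bias averaged over pixels is at most $E_{k_1}\le C/M$. The variance of the sample mean, averaged over pixels, is at most $C/M$.

For $k\le k_1$ we have $\log2\tau_k=O(\log M)$. Proposition 4.2 and (A5) then give $O(\log M+b^4)$ expected operations per sample.

Without truncation, use $\log2\tau_k\le\log(2\tau+2)$ instead. The expected count per sample becomes $O(\mathbb E[(\tau+1)\log(2\tau+2)]+b^4)$, which proves the last claim. ∎
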